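\documentclass[reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\B{\mathbb B}
\def\E{\mathbb E}
\def\ep{\varepsilon}
\def\MR{\mathcal{MR}}

\title[Quasilinear parabolic equations in weighted $L_p$-spaces]
{A short proof of local well-posedness for quasilinear parabolic evolution equations in weighted $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of LeCrone, Pr\"uss and Wilke on quasilinear parabolic problems with singular lower order terms in time-weighted $L_p$-spaces. The singular terms are shown to obey the same pointwise inequality as the quasilinear term. If the right hand side of the equation is taken as the unknown, this inequality gives one Lipschitz estimate, from which existence, uniqueness and Lipschitz dependence all follow. The critical case is included, in arbitrary Banach spaces.
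\end{abstract}

\maketitle

\section{Introduction}

\noindent
Maximal $L_p$-regularity is a standard tool for reaction-diffusion systems, fluid flows and geometric evolution laws. Such problems are written in the form
\begin{equation}\label{intro}
\dot u+A(u)u=F(u),\quad t>0,\qquad u(0)=u_0,
\end{equation}
in a pair of Banach spaces $X_1\hookrightarrow X_0$, and their qualitative theory starts from an abstract theorem on local well-posedness. Accounts of the subject can be found in \cite{Ama05,HNVW23,PrSi16,Wil23}, and related results in other function spaces in \cite{LeSi,MaWa}.

The line of work considered here goes back to Cl\'ement and Li \cite{CleLi93}. Building on the linear theory of Pr\"uss and Simonett \cite{PrSi04}, K\"ohne, Pr\"uss and Wilke \cite{KPW10} solved \eqref{intro} in spaces with the time weight $t^{1-\mu}$, for $A$ and $F$ locally Lipschitz on the trace space $X_{\gamma,\mu}$. LeCrone, Pr\"uss and Wilke \cite[Theorem 2.1]{LPW14} allowed $F$ to contain a \emph{singular} part, which is defined only on a smaller space and has subcritical polynomial growth. This is the theorem we reprove. Critical growth was admitted by Pr\"uss and Wilke \cite{PrWi17}, see also \cite{PSW18}, under a UMD and mixed derivative condition. The treatment by Hyt\"onen, van Neerven, Veraar and Weis \cite[Section 18.2]{HNVW23} does not need that condition.

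These proofs iterate on the solution, in a set which depends on the initial value and on the length $T$ of the time interval. They estimate each part of the nonlinearity once for the self-mapping property and once for the contraction property. The singular part is handled by H\"older's inequality in time, with a splitting of the weight in \cite{LPW14}, and with embeddings into auxiliary spaces of higher time integrability in \cite{PrWi17,HNVW23}. To keep the constants independent of $T$, the proofs in \cite{LPW14,PrWi17} also subtract a reference solution for each initial value and use an extension operator.

Two observations make these steps unnecessary. The first is that \emph{the singular term is no worse than the quasilinear term}, already at a fixed time. Consider the model equation $\partial_tu-a(u)\Delta u=|\nabla u|^2$ in $L_q(\Omega)$, with $\Omega$ bounded and smooth. For $u,v$ in a bounded subset of $L_\infty$ and any $\eta>0$, the inequalities of Gagliardo-Nirenberg and Young give
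\begin{align*}
\big||\nabla u|^2-|\nabla v|^2\big|_{L_q}
&\le C\big(|u+v|_{H^2_q}|u-v|_{L_\infty}\big)^{1/2}|u-v|_{H^2_q}^{1/2}\\
&\le \eta|u-v|_{H^2_q}+C_\eta|u+v|_{H^2_q}|u-v|_{L_\infty}.
\end{align*}
The term $(a(u)-a(u_0))\Delta u$ forces us to deal with a bound of this form anyway. The abstract growth condition is just what is needed to repeat the computation.

The second observation is that one should solve for $f=\dot u+A(u_0)u$ rather than for $u$. The iteration then takes place in one ball about the origin of $L_{p,\mu}(\R_+;X_0)$. The initial value is a parameter, the linear theory is used on the half-line only, and $T$ enters through a cut-off. A single estimate, \eqref{key} below, yields the self-mapping and contraction properties, the Lipschitz dependence, and uniqueness in the whole solution class.

Both devices have precedents. Splitting a nonlinearity by interpolation and Young's inequality is familiar from energy estimates. For critical nonlinearities on Gelfand triples, where $p=2$ and $\mu=1$, it is used by Agresti and Veraar \cite{AgVe24} and by Theewis and Veraar \cite{ThVe}. This is the closest earlier work, and Step 1 below is a Banach space form of that splitting. Iterating on the right hand side is known from the Navier-Stokes equations, cf.\ Sohr \cite[Chapter V]{Soh01}. Freezing $A$ at $u_0$ and applying the contraction principle is the scheme of \cite{CleLi93}. Our contribution is the proof which results from combining these ideas. It quotes only the linear theory and an interpolation inequality, both of which are also used in \cite{LPW14}, and no result on nonlinear equations.

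Section \ref{sec:LWP} contains the theorem, the two quoted facts and the proof, followed by a corollary on the critical setting of \cite{PrWi17}.

\medskip

\noindent
\textbf{Notations.} Throughout, $X_1\hookrightarrow X_0$ are Banach spaces with dense embedding, $p\in(1,\infty)$ and $\mu\in(1/p,1]$. We put
$$\theta:=\mu-1/p,\qquad X_s:=(X_0,X_1)_{s,p}\quad(0<s<1),\qquad X_{\gamma,\mu}:=X_\theta,$$
and write $|\cdot|_0$, $|\cdot|_1$, $|\cdot|_\gamma$ for the norms of $X_0$, $X_1$, $X_{\gamma,\mu}$. The closed ball in $X_{\gamma,\mu}$ with center $x$ and radius $r$ is $\bar B_r(x)$, and $C^{1-}$ stands for local Lipschitz continuity. For $J=(0,T)$ or $J=\R_+$, the space $L_{p,\mu}(J;X)$ is defined by the norm $\|t^{1-\mu}u\|_{L_p(J;X)}$, and
$$\E_{0,\mu}(J):=L_{p,\mu}(J;X_0),\qquad \E_{1,\mu}(J):=H^1_{p,\mu}(J;X_0)\cap L_{p,\mu}(J;X_1).$$
The latter space is normed by $\|u\|_{\E_{0,\mu}(J)}+\|\dot u\|_{\E_{0,\mu}(J)}+\|u\|_{L_{p,\mu}(J;X_1)}$. The symbol $\|\cdot\|$ without subscript denotes the norm of $\E_{0,\mu}(\R_+)$. If $h$ is defined at least on $(0,\tau)$, then $\chi_\tau h$ is the function on $\R_+$ which equals $h$ on $(0,\tau)$ and vanishes elsewhere.

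For $A_0\in\mathcal B(X_1,X_0)$ we write $A_0\in\MR_p(X_1,X_0)$ if $u\mapsto\dot u+A_0u$ is a bijection from $\{u\in\E_{1,1}(\R_+):u(0)=0\}$ onto $L_p(\R_+;X_0)$.

\section{Local Well-Posedness}\label{sec:LWP}

We study the problem
\begin{equation}\label{eq}
\dot u+A(u)u=F_1(u)+F_2(u),\quad t>0,\qquad u(0)=u_1,
\end{equation}
on an open set $V_\mu\subset X_{\gamma,\mu}$. The regular terms are subject to
\begin{equation}\label{H1}
(A,F_1)\in C^{1-}(V_\mu;\mathcal B(X_1,X_0)\times X_0).
\end{equation}
The singular term is a map $F_2:V_\mu\cap X_\beta\to X_0$, where $\beta\in(\theta,1)$, with the following property.

\smallskip

{\em There are $m\in\N$, $\rho_j\ge0$ and $\beta_j\in[\theta,\beta]$ satisfying
\begin{equation}\label{H2}
\rho_j(\beta-\theta)+(\beta_j-\theta)\le 1-\theta,\qquad j=1,\dots,m,
\end{equation}
and every closed ball $\bar B\subset V_\mu$ admits a constant $C_{\bar B}$ with
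\begin{equation}\label{H3}
|F_2(x)-F_2(y)|_0\le C_{\bar B}\sum_{j=1}^m\big(1+|x|_{X_\beta}^{\rho_j}+|y|_{X_\beta}^{\rho_j}\big)|x-y|_{X_{\beta_j}},
\qquad x,y\in\bar B\cap X_\beta.
\end{equation}}

Theorem 2.1 of \cite{LPW14} is the special case of the next result in which all the inequalities \eqref{H2} are strict.

\begin{thm}\label{main}
Assume \eqref{H1}--\eqref{H3}, and let $u_0\in V_\mu$ satisfy $A(u_0)\in\MR_p(X_1,X_0)$. Then there are $T,\ep,c>0$ with $\bar B_\ep(u_0)\subset V_\mu$ for which the following holds. For every $u_1\in\bar B_\ep(u_0)$, problem \eqref{eq} has exactly one solution
$$u(\cdot,u_1)\in \E_{1,\mu}(0,T)\cap C([0,T];V_\mu),$$
and
$$\|u(\cdot,u_1)-u(\cdot,u_2)\|_{\E_{1,\mu}(0,T)}\le c\,|u_1-u_2|_\gamma,\qquad u_1,u_2\in\bar B_\ep(u_0).$$
\end{thm}

We rely on two known facts.

\smallskip

\noindent
\emph{Interpolation.} For $s\in[\theta,1)$ and $\alpha(s):=(s-\theta)/(1-\theta)$ there is a constant $C$ with
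\begin{equation}\label{int}
|z|_{X_s}\le C|z|_\gamma^{1-\alpha(s)}|z|_1^{\alpha(s)},\qquad z\in X_1.
\end{equation}
This is trivial for $s=\theta$. For $s>\theta$ it is the interpolation inequality for the space $(X_{\gamma,\mu},X_1)_{\alpha(s),p}$, which equals $X_s$ by reiteration \cite[Theorem 3.5.3]{BeLo76}.

\smallskip

\noindent
\emph{Linear theory} \cite[Proposition 3.1 and Theorem 3.2]{PrSi04}. Let $A_0\in\MR_p(X_1,X_0)$.\footnote{Such an operator is closed in $X_0$, as required in \cite{PrSi04,Dor93}. Indeed, the bijection in the definition of $\MR_p$ has a bounded inverse, and testing with $u=\varphi z$ for a fixed $0\ne\varphi\in C_c^\infty(0,\infty)$ gives $|z|_1\le C(|z|_0+|A_0z|_0)$.} For $f\in\E_{0,\mu}(\R_+)$ and $x\in X_{\gamma,\mu}$, the problem $\dot u+A_0u=f$, $u(0)=x$ has a unique solution $u=S(f,x)\in\E_{1,\mu}(\R_+)$. It is continuous on $[0,\infty)$ with values in $X_{\gamma,\mu}$, and there is $M\ge1$, independent of $(f,x)$, such that
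\begin{equation}\label{lin}
\|u\|_{\E_{1,\mu}(\R_+)}+\sup_{t\ge0}|u(t)|_\gamma\le M\big(\|f\|+|x|_\gamma\big).
\end{equation}
Since $-A_0$ generates a $C_0$-semigroup \cite[Theorem 2.2]{Dor93}, solutions of the linear problem are also unique in $\E_{1,\mu}(0,\tau)$ for each $\tau>0$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ and $M$ belong to $A_0:=A(u_0)$, and put $\eta:=1/(3M)$. The equation in \eqref{eq} reads $\dot u+A_0u=G(u)$, where
$$G(x):=(A_0-A(x))x+F_1(x)+F_2(x),\qquad x\in V_\mu\cap X_1.$$

\noindent
\emph{Step 1: A pointwise inequality.} We claim that there is $\delta>0$ such that $\bar B_\delta(u_0)\subset V_\mu$ and
\begin{equation}\label{point}
|G(x)-G(y)|_0\le\eta\Big(|x-y|_1+\frac{1+|x|_1+|y|_1}{\delta}\,|x-y|_\gamma\Big),
\qquad x,y\in\bar B_\delta(u_0)\cap X_1.
\end{equation}
Fix a ball $\bar B_R(u_0)\subset V_\mu$ on which $A$ and $F_1$ have a Lipschitz constant $L>0$. For $x,y\in\bar B_R(u_0)\cap X_1$ let $z:=x-y$ and $w:=1+|x|_1+|y|_1$. The constants below do not depend on $x,y$.

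With $\alpha:=\alpha(\beta)$ and $\alpha_j:=\alpha(\beta_j)\in[0,1)$, condition \eqref{H2} says that $\rho_j\alpha\le1-\alpha_j$. As $|x|_\gamma,|y|_\gamma\le|u_0|_\gamma+R$ and $w\ge1$, inequality \eqref{int} gives
$$1+|x|_{X_\beta}^{\rho_j}+|y|_{X_\beta}^{\rho_j}\le Cw^{\rho_j\alpha}\le Cw^{1-\alpha_j}.$$
Hence, by \eqref{H3}, \eqref{int} and Young's inequality,
$$|F_2(x)-F_2(y)|_0\le C\sum_{j=1}^m\big(w|z|_\gamma\big)^{1-\alpha_j}|z|_1^{\alpha_j}\le\frac\eta2|z|_1+Kw|z|_\gamma$$
for some $K>0$. The remaining part of $G(x)-G(y)$ is
$$(A_0-A(x))z+(A(y)-A(x))y+F_1(x)-F_1(y),$$
and its norm is at most $L|x-u_0|_\gamma|z|_1+Lw|z|_\gamma$. Thus \eqref{point} holds with $\delta:=\min\{R,\eta/(2L+K)\}$.

By \eqref{point}, $G$ is continuous on $\bar B_\delta(u_0)\cap X_1$ for the norm of $X_1$. Keeping $y$ fixed, we also see that $|G(x)|_0\le C(1+|x|_1)$ on this set. Therefore $\chi_TG(u)\in\E_{0,\mu}(\R_+)$ whenever $T<\infty$ and $u\in L_{p,\mu}(0,T;X_1)$ takes its values in $\bar B_\delta(u_0)$.

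\medskip

\noindent
\emph{Step 2: Existence and Lipschitz dependence.} Set $\ep:=\delta/(6M)$ and $u_*:=S(0,u_0)$. By continuity of $u_*$ and dominated convergence, we can fix $T>0$ so small that
\begin{equation}\label{T}
\sup_{t\le T}|u_*(t)-u_0|_\gamma\le\frac\delta3,\qquad
\big\|1+2|u_*|_1\big\|_{L_{p,\mu}(0,T)}\le\frac\delta3,\qquad
\|\chi_TG(u_*)\|<\frac\ep3.
\end{equation}
Let $\B:=\{f\in\E_{0,\mu}(\R_+):\|f\|\le\ep\}$. Take $f,g\in\B$ and $x,y\in\bar B_\ep(u_0)$, and put $u:=S(f,x)$, $v:=S(g,y)$. For $u-u_*=S(f,x-u_0)$, and likewise for $v-u_*$, the right hand side of \eqref{lin} is at most $2M\ep=\delta/3$. So by \eqref{T}, $u$ and $v$ map $[0,T]$ into $\bar B_\delta(u_0)$, and
$$\big\|1+|u|_1+|v|_1\big\|_{L_{p,\mu}(0,T)}\le\delta.$$
In particular
$$\Phi(f,x):=\chi_TG(S(f,x))\in\E_{0,\mu}(\R_+)$$
is well defined. We apply \eqref{point} to $u(t),v(t)$, take the $L_{p,\mu}(0,T)$-norm, and use \eqref{lin} for $u-v=S(f-g,x-y)$. The result is
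\begin{equation}\label{key}
\begin{split}
\|\Phi(f,x)-\Phi(g,y)\|&\le\eta\Big(\|u-v\|_{L_{p,\mu}(0,T;X_1)}+\sup_{t\le T}|u(t)-v(t)|_\gamma\Big)\\
&\le\tfrac13\big(\|f-g\|+|x-y|_\gamma\big).
\end{split}
\end{equation}
The choice $(g,y)=(0,u_0)$ and the last inequality in \eqref{T} show that
\begin{equation}\label{strict}
\|\Phi(f,x)\|<\ep,\qquad f\in\B,\ x\in\bar B_\ep(u_0).
\end{equation}
Thus $\Phi(\cdot,x)$ is a contraction of $\B$ into itself and has a unique fixed point $f_x$. The restriction $u(\cdot,x)$ of $S(f_x,x)$ to $[0,T]$ lies in $\E_{1,\mu}(0,T)\cap C([0,T];V_\mu)$ and solves \eqref{eq} with initial value $x$. Moreover, \eqref{key} implies $\|f_x-f_y\|\le\frac12|x-y|_\gamma$, so \eqref{lin} gives the Lipschitz estimate with $c=3M/2$.

\medskip

\noindent
\emph{Step 3: Uniqueness.} Let $v\in\E_{1,\mu}(0,T)\cap C([0,T];V_\mu)$ be any solution with initial value $x\in\bar B_\ep(u_0)$, and set
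$$g:=\chi_T(\dot v+A_0v)=\chi_TG(v)\in\E_{0,\mu}(\R_+).$$
For $0<\tau\le T$ we have $v=S(\chi_\tau g,x)$ on $[0,\tau]$, by uniqueness for the linear problem. Consequently,
\begin{equation}\label{causal}
\chi_\tau g=\chi_\tau\Phi(\chi_\tau g,x)\qquad\text{whenever }\|\chi_\tau g\|\le\ep.
\end{equation}
By \eqref{strict} and \eqref{causal}, the continuous function $\tau\mapsto\|\chi_\tau g\|$ never takes the value $\ep$. It tends to $0$ as $\tau\to0$, hence $\|g\|<\ep$. Now \eqref{causal} with $\tau=T$ says that $g$ is a fixed point of $\Phi(\cdot,x)$ in $\B$. Therefore $g=f_x$ and $v=u(\cdot,x)$.
\end{proof}

The same proof covers the critical theorem of \cite[Theorem 1.2]{PrWi17}, in the formulation of \cite[Theorem 1.2]{PSW18}, without the structural condition imposed there; compare \cite[Section 18.2]{HNVW23}.

\begin{cor}
Theorem \ref{main} remains true if $X_\beta$, and each $X_{\beta_j}$ with $\beta_j>\theta$, is replaced by the complex interpolation space of the same order.
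\end{cor}

\begin{proof}
These spaces enter the proof only through \eqref{int}. For $s\in(\theta,1)$, that inequality holds for the norm of $(X_{\gamma,\mu},X_1)_{\alpha(s),1}=(X_0,X_1)_{s,1}$, and this space embeds into $[X_0,X_1]_s$, see \cite[Theorem 4.7.1]{BeLo76}.
\end{proof}

\begin{rem}
Steps 2 and 3 use nothing about the nonlinearity except \eqref{point}. Once $\delta$ is known, the remaining constants are explicit: $\ep=\delta/(6M)$, $c=3M/2$, and any $T$ satisfying \eqref{T} is admissible. In particular, $c$ depends only on the linear problem.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AgVe24}
A.~Agresti and M.~Veraar, \emph{The critical variational setting for stochastic evolution equations}, Probab. Theory Related Fields \textbf{188} (2024), 957--1015.

\bibitem{Ama05}
H.~Amann, \emph{Quasilinear parabolic problems via maximal regularity}, Adv. Differential Equations \textbf{10} (2005), 1081--1110.

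\bibitem{BeLo76}
J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, Berlin, 1976.

\bibitem{CleLi93}
Ph.~Cl\'ement and S.~Li, \emph{Abstract parabolic quasilinear equations and application to a groundwater flow problem}, Adv. Math. Sci. Appl. \textbf{3} (1993/94), 17--32.

\bibitem{Dor93}
G.~Dore, \emph{$L^p$ regularity for abstract differential equations}, Functional Analysis and Related Topics, 1991 (Kyoto), Lecture Notes in Math. 1540, Springer, Berlin, 1993, 25--38.

\bibitem{HNVW23}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach Spaces. Volume III: Harmonic Analysis and Spectral Theory}, Springer, Cham, 2023.

\bibitem{KPW10}
M.~K\"ohne, J.~Pr\"uss and M.~Wilke, \emph{On quasilinear parabolic evolution equations in weighted $L_p$-spaces}, J. Evol. Equ. \textbf{10} (2010), 443--463.

\bibitem{LPW14}
J.~LeCrone, J.~Pr\"uss and M.~Wilke, \emph{On quasilinear parabolic evolution equations in weighted $L_p$-spaces II}, J. Evol. Equ. \textbf{14} (2014), 509--533.

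\bibitem{LeSi}
J.~LeCrone and G.~Simonett, \emph{On quasilinear parabolic equations and continuous maximal regularity}, arXiv:1808.01032.

\bibitem{MaWa}
B.-V.~Matioc and Ch.~Walker, \emph{Well-posedness of quasilinear parabolic equations in time-weighted spaces}, arXiv:2312.07974.

\bibitem{PrSi04}
J.~Pr\"uss and G.~Simonett, \emph{Maximal regularity for evolution equations in weighted $L_p$-spaces}, Arch. Math. \textbf{82} (2004), 415--431.

\bibitem{PrSi16}
J.~Pr\"uss and G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Monographs in Mathematics 105, Birkh\"auser, 2016.

\bibitem{PSW18}
J.~Pr\"uss, G.~Simonett and M.~Wilke, \emph{Critical spaces for quasilinear parabolic evolution equations and applications}, J. Differential Equations \textbf{264} (2018), 2028--2074.

\bibitem{PrWi17}
J.~Pr\"uss and M.~Wilke, \emph{Addendum to the paper ``On quasilinear parabolic evolution equations in weighted $L_p$-spaces II''}, J. Evol. Equ. \textbf{17} (2017), 1381--1388.

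\bibitem{Soh01}
H.~Sohr, \emph{The Navier-Stokes Equations. An Elementary Functional Analytic Approach}, Birkh\"auser, Basel, 2001.

\bibitem{ThVe}
E.~Theewis and M.~Veraar, \emph{Large deviations for stochastic evolution equations in the critical variational setting}, arXiv:2402.16622.

\bibitem{Wil23}
M.~Wilke, \emph{Linear and quasilinear evolution equations in the context of weighted $L_p$-spaces}, arXiv:2309.06024.

\end{thebibliography}

\end{document}
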